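\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\dhat}{\widehat{\partial}}
\newcommand{\Harm}{\widehat{\mathcal{CH}}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Mon}{Mon}

\begin{document}

\title{An exterior algebra approach to filtered $n$-color homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Baldridge and McCarty that the filtered $n$-color homology of a ribbon graph counts the $n$-face colorings of its state graphs. After one rescaling of the color basis, the three maps that define the differential all become multiplication by the same scalar. The differential is then a wedge product with a vector that records the edges at which a coloring fails to be proper. The theorem follows from the Leibniz rule, for every $n$ and for orientable and non-orientable ribbon graphs alike.
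\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof that filtered $n$-color homology counts face colorings. To a ribbon graph $\Gamma$ with edge set $E$, Baldridge and McCarty \cite{BM} attach a complex $(\widehat C^*(\Gamma),\dhat)$ modeled on Lee's deformation of Khovanov homology \cite{Lee}. It is assembled from the {\em state graphs} $\Gamma_\alpha$, obtained by giving a half-twist to each band in a subset $\alpha\subseteq E$. Their central result, Theorem~D of \cite{BM}, computes the homology of this complex. It is the result through which their theory reaches the Penrose polynomial, nowhere zero flows, and the four color theorem. To reprove it, we
\begin{enumerate}
\item choose a basis in which the three maps that make up $\dhat$ obey one rule,
\item recognize that rule as a wedge product, and
\item read off the homology and its harmonic representatives.
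\end{enumerate}
The first two steps give Theorem~\ref{thm:wedge} and the third gives Theorem~\ref{thm:main}, which is their theorem. From \cite{BM} we use only definitions. In particular, we do not assume that $\dhat^2=0$.

\subsection{The differential as a wedge product}
The boundary of each state graph is made of the sides of the bands together with the {\em corners}, the arcs of the vertex disks that lie between bands. All states have the same corners, so we sort the generators of the complex by the coloring $\varphi$ that they induce on the corners. Call an edge $e$ {\em monochromatic} if the corners at its four ends have a common color $\varphi(e)$, and let $\Mon(\varphi)$ be the set of such edges.

Let $\Lambda$ be the exterior algebra over $\BC$ generated by the ordered set $E$. We identify a subset $\alpha\subseteq E$ with the wedge product of its elements in increasing order. Let $\Lambda_\varphi\subseteq\Lambda$ be spanned by those $\alpha$ for which $\varphi$ is constant on each boundary circle of $\Gamma_\alpha$.

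\begin{Theorem}\label{thm:wedge}
There are nonzero scalars $w_i$, one for each color, and an isomorphism of graded vector spaces $\widehat C^*(\Gamma)\cong\bigoplus_\varphi\Lambda_\varphi$ under which $\dhat$ preserves each summand and acts on $\Lambda_\varphi$ by
$$\dhat\,\xi=v_\varphi\wedge\xi,\qquad\mbox{where}\quad v_\varphi=\sum_{e\in\Mon(\varphi)}w_{\varphi(e)}\,e.$$
In particular, $\dhat^2=0$.
\end{Theorem}

\subsection{The homology counts $n$-face colorings}
Write $\widehat{CH}^i_n(\Gamma;\BC)$ for the homology, $\Harm^i_n(\Gamma)$ for the harmonic elements of degree $i$, and $\Harm_n(\Gamma_\alpha)$ for the harmonic elements supported on the single state $\alpha$. Let $\overline\Gamma_\alpha$ be the closed surface obtained by capping off $\Gamma_\alpha$. Precise definitions are in Section~\ref{sec:prelim}.

\begin{Theorem}[Baldridge--McCarty {\cite[Theorem D]{BM}}]\label{thm:main}
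Let $\Gamma$ be a ribbon graph, orientable or not, and let $n\geq1$.
\begin{enumerate}
\item For every $i$,
$$\widehat{CH}^i_n(\Gamma;\BC)\;\cong\;\Harm^i_n(\Gamma)\;=\;\bigoplus_{|\alpha|=i}\Harm_n(\Gamma_\alpha).$$
If $\Gamma$ is a plane graph, then $\Harm_n(\Gamma_\alpha)=0$ whenever $|\alpha|$ is odd.
\item For every $\alpha$, the space $\Harm_n(\Gamma_\alpha)$ has a basis indexed by the $n$-face colorings of $\overline\Gamma_\alpha$.
\item The all-zero state $\Gamma_\emptyset$ is $\Gamma$, and
$$\dim\widehat{CH}^0_n(\Gamma;\BC)=\dim\Harm_n(\Gamma_\emptyset)=\#\{\mbox{$n$-face colorings of $\overline\Gamma$}\}.$$
For a plane graph and $n=4$, this is its number of $4$-face colorings.
\end{enumerate}
\end{Theorem}

\subsection{Background to the proof}
To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the original one, on which the later papers \cite{BKM,BM2} rely. It first obtains $\dhat^2=0$ by examining the possible square faces of the hypercube \cite[Theorems 4.4, 5.2, 5.3]{BM}. It then computes adjoints, passes to a Hodge decomposition, restricts a harmonic element to a ``color hypercube,'' and applies a ``Poincar\'e Lemma'' there \cite[Section 6]{BM}. That lemma is argued by comparing the numbers of unknowns and equations in a linear system, which does not by itself guarantee a solution. Here the case analysis is replaced by $v\wedge v=0$, and the Hodge theory and Poincar\'e Lemma by the single identity \eqref{eq:leibniz}.

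Several ideas below come from earlier work. The basis of idempotents is due to Lee \cite{Lee} for two colors. We take its $n$-color form from \cite[Lemma 5.9]{BM}, and a nonzero summand $\Lambda_\varphi$ with $v_\varphi\neq0$ is spanned by one of their color hypercubes. The parity argument for plane graphs is a rearrangement of \cite[Proposition 6.11]{BM}.

The closest precedent for our method is Wehrli's proof of Lee's theorem for links, in the closing remark of \cite{Wehrli}. He splits the complex according to colorings of the arcs of the diagram, and notes that a summand with a monochromatic crossing is the cone of an isomorphism. We borrow this splitting. Related arguments were given by Gornik \cite{Gornik} for $\mathfrak{sl}_n$ homology, by Bar-Natan and Morrison \cite{BNM} for tangles, and by Tubbenhauer \cite{Tub} for virtual links. Recently, Collison and Tubbenhauer \cite{CT} built ribbon graph homologies from a different algebra and also related them to face colorings through a color basis.

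Wehrli's argument starts from a differential already known to square to zero. What we add is the normalization in Lemma~\ref{lem:basis} and the closed formula it produces, which gives $\dhat^2=0$ and the contraction together. The contraction itself is the classical one for a Koszul complex.

\subsection{Outline of this paper}
Section~\ref{sec:prelim} recalls the definitions. Sections~\ref{sec:wedge} and~\ref{sec:main} prove Theorems~\ref{thm:wedge} and~\ref{thm:main}. Section~\ref{sec:final} covers perfect matching graphs and notes some by-products.

\section{Preliminaries}\label{sec:prelim}

Fix $n\geq1$, and put $m=\lfloor n/2\rfloor$ and $\lambda=e^{2\pi\mathrm{i}/n}$. The colors are the elements of $\BZ_n$.

\subsection{Ribbon graphs and their states}
A {\em ribbon graph} $\Gamma$ is a compact surface built from vertex disks and edge bands. Loops, multiple edges, and arbitrary valences are allowed. Each band has two {\em sides} on the boundary of $\Gamma$. The rest of the boundary consists of {\em corners}, which are arcs of the vertex disks (or a whole circle, for an isolated vertex). The two sides of a band join four corner ends in pairs, and a half-twist of the band changes this pairing.

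For $\alpha\subseteq E$, the {\em state graph} $\Gamma_\alpha$ is $\Gamma$ with a half-twist added to each band in $\alpha$. Its boundary components are called its {\em circles}. Capping each circle with a disk, or {\em face}, gives $\overline\Gamma_\alpha$. We call $\Gamma$ a {\em plane graph} if it is embedded in the sphere.

In \cite{BM} the states are drawn as smoothings of the blowup of $\Gamma$ and indexed by the indicator vectors of the sets $\alpha$. This is the same construction: the non-matching edges of the blowup are the corners, and the two smoothings of a matching edge are the two pairings.

\begin{definition}
An {\em $n$-face coloring} of $\overline\Gamma_\alpha$ is a coloring of the circles of $\Gamma_\alpha$ in which the two sides of every band have different colors.
\end{definition}

\subsection{The filtered $n$-color complex}
Let $\widehat V=\BC[x]/(x^n-1)$, and let $\widehat V_\alpha$ be the tensor product of copies of $\widehat V$, one for each circle of $\Gamma_\alpha$. Put $\widehat C^i(\Gamma)=\bigoplus_{|\alpha|=i}\widehat V_\alpha$.

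Let $e\notin\alpha$. Twisting $e$ affects only the circles that contain its sides. If there are two such circles, they merge. If there is one, it either splits in two or remains one circle. In these three cases $\dhat_{\alpha,e}:\widehat V_\alpha\to\widehat V_{\alpha\cup\{e\}}$ acts on the affected circles by, respectively,
\begin{equation}\label{eq:maps}
\widehat m(x^a\ot x^b)=x^{a+b},\qquad
\widehat\Delta(x^k)=\sum_{a+b\equiv k+2m}x^a\ot x^b,\qquad
\widehat\eta(x^k)=\sqrt n\,x^{k+m},
\end{equation}
with exponents in $\BZ_n$. It is the identity on all other circles. On $\widehat V_\alpha$, set
\begin{equation}\label{eq:differential}
\dhat=\sum_{e\notin\alpha}(-1)^{\#\{f\in\alpha\,:\,f<e\}}\;\dhat_{\alpha,e}.
\end{equation}
The {\em filtered $n$-color homology} is $\widehat{CH}^*_n(\Gamma;\BC)=\ker\dhat/\Ima\dhat$.

The {\em color basis} of $\widehat V$ is its discrete Fourier basis,
$$c_i=\frac1n\sum_{k\in\BZ_n}\lambda^{ik}x^k\qquad(i\in\BZ_n).$$
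Give $\widehat C^*(\Gamma)$ the Hermitian metric in which the tensor products of the $c_i$, over all states, form an orthonormal basis. Let $\dhat^*$ be the adjoint of $\dhat$.

\begin{definition}
An element is {\em harmonic} if it lies in $\ker\dhat\cap\ker\dhat^*$. The harmonic elements of $\widehat C^i(\Gamma)$ form $\Harm^i_n(\Gamma)$, and those of $\widehat V_\alpha$ form $\Harm_n(\Gamma_\alpha)$.
\end{definition}

\section{Theorem~\ref{thm:wedge}: The differential is a wedge product}\label{sec:wedge}

\subsection{One rule for the three maps}
Put
$$w_i=\sqrt n\,\lambda^{-mi}\qquad\mbox{and}\qquad u_i=w_ic_i.$$

\begin{lemma}\label{lem:basis}
In the basis $\{u_i\}$ of $\widehat V$,
$$\widehat m(u_i\ot u_j)=\delta_{ij}\,w_i\,u_i,\qquad
\widehat\Delta(u_i)=w_i\,u_i\ot u_i,\qquad
\widehat\eta(u_i)=w_i\,u_i.$$
\end{lemma}

\begin{proof}
Since $xc_j=\lambda^{-j}c_j$, we have $c_ic_j=\frac1n\sum_k\lambda^{(i-j)k}c_j=\delta_{ij}c_i$ and $\widehat\eta(c_i)=w_ic_i$. Also,
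$$\widehat\Delta(c_i)=\frac1n\sum_{a,b}\lambda^{i(a+b-2m)}x^a\ot x^b=w_i^2\,c_i\ot c_i.$$
Now substitute $c_i=u_i/w_i$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:wedge}}
Let $\varphi$ assign a color to each corner. Call $\varphi$ and $\alpha$ {\em compatible} if every side in $\Gamma_\alpha$ joins two corners of the same color. Equivalently, $\varphi$ is constant on each circle of $\Gamma_\alpha$. Every circle contains a corner, so compatible $\varphi$ correspond bijectively to colorings of the circles of $\Gamma_\alpha$. For a compatible pair, two facts are immediate:
\begin{enumerate}
\item[(a)] The two sides of $e$ have the same color if and only if $e\in\Mon(\varphi)$.
\item[(b)] If $e\in\Mon(\varphi)$, then adding $e$ to $\alpha$ or removing it keeps the pair compatible, because either pairing at $e$ joins corners of the same color.
\end{enumerate}

For a compatible pair, let $u(\varphi,\alpha)\in\widehat V_\alpha$ be the tensor with the factor $u_i$ on each circle of color $i$. These tensors form an orthogonal basis of $\widehat C^*(\Gamma)$. Sending $u(\varphi,\alpha)$ to $\alpha\in\Lambda_\varphi$ gives the isomorphism $\widehat C^*(\Gamma)\cong\bigoplus_\varphi\Lambda_\varphi$.

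Let $e\notin\alpha$. If $e\notin\Mon(\varphi)$, then its sides have different colors by (a). They therefore lie on different circles, so the map is $\widehat m$, and it gives zero by Lemma~\ref{lem:basis}. If $e\in\Mon(\varphi)$, then every affected circle has color $\varphi(e)$, both before and after the twist. Whichever of the three maps occurs, Lemma~\ref{lem:basis} gives
$$\dhat_{\alpha,e}\,u(\varphi,\alpha)=w_{\varphi(e)}\,u(\varphi,\alpha\cup\{e\}).$$
The sign in \eqref{eq:differential} is the sign relating $e\wedge\alpha$ to $\alpha\cup\{e\}$, and $e\wedge\alpha=0$ when $e\in\alpha$. Summing over $e$ gives $\dhat\,\xi=v_\varphi\wedge\xi$ on $\Lambda_\varphi$. Since $v_\varphi\wedge v_\varphi=0$, we have $\dhat^2=0$. \qed

\section{Theorem~\ref{thm:main}: The homology counts $n$-face colorings}\label{sec:main}

\subsection{The homology and the harmonic elements}
Let $P$ be the sum of the $\Lambda_\varphi$ with $\Mon(\varphi)=\emptyset$, and let $Q$ be the sum of the others. Then $\widehat C^*(\Gamma)$ is the orthogonal sum of $P$ and $Q$. By Theorem~\ref{thm:wedge}, $\dhat P=0$ and $\dhat Q\subseteq Q$. By (a), $P$ has as a basis the $u(\varphi,\alpha)$ that are $n$-face colorings.

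Suppose $e\in\Mon(\varphi)$. Let $\iota_e$ be contraction with $e$, the antiderivation of $\Lambda$ with $\iota_e(f)=\delta_{ef}$ for $f\in E$. It sends $\alpha$ to $\pm(\alpha\setminus\{e\})$ if $e\in\alpha$ and to zero otherwise, so it preserves $\Lambda_\varphi$ by (b). The Leibniz rule reads
\begin{equation}\label{eq:leibniz}
\iota_e(v_\varphi\wedge\xi)+v_\varphi\wedge\iota_e\xi=w_{\varphi(e)}\,\xi.
\end{equation}
Thus a cycle $\xi\in\Lambda_\varphi$ is the boundary of $\iota_e\xi/w_{\varphi(e)}$. So every cycle in $Q$ is a boundary, and we obtain an orthogonal decomposition
$$\ker\dhat=P\oplus\Ima\dhat.$$
It follows that the homology is isomorphic to $P$. Since $\ker\dhat^*=(\Ima\dhat)^\perp$, it also follows that the space of harmonic elements equals $P$.

In particular, $\Harm_n(\Gamma_\alpha)=P\cap\widehat V_\alpha$ has the $n$-face colorings of $\overline\Gamma_\alpha$ as a basis, which is Statement~(2). Each basis vector of $P$ lies in a single $\widehat V_\alpha$, which gives the displayed formula in Statement~(1). Statement~(3) is the case $i=0$, in which the only state is $\alpha=\emptyset$ and no band is twisted.

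\subsection{Plane graphs}
It remains to prove the parity claim. Draw $\Gamma$ in the plane, and draw each half-twist by letting the two sides of its band cross once. The circles of $\Gamma_\alpha$ become closed curves with $|\alpha|$ crossings in all. If $\overline\Gamma_\alpha$ has an $n$-face coloring, then the two strands at each crossing have different colors and so belong to different curves. Two closed curves in the plane that meet transversally do so an even number of times (their mod $2$ intersection number is zero \cite[Chapter 2, Section 4]{GP}). Summing over pairs of curves shows that $|\alpha|$ is even. Together with Statement~(2), this completes the proof of Theorem~\ref{thm:main}. \qed

\begin{example}
The plane graph with one vertex and one loop $e$ has two corners. If they have different colors, then $\Lambda_\varphi=\BC\cdot1$ and $v_\varphi=0$. If both have color $i$, then $\Lambda_\varphi=\langle1,e\rangle$ and $\dhat 1=w_ie$. So the homology has dimension $n(n-1)$ and lies in degree zero.
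\end{example}

\section{Final remarks}\label{sec:final}

Nothing in this section is needed for the proofs above.

\subsection{Perfect matching graphs}
Theorem~\ref{thm:main} is also used for a trivalent ribbon graph $G$ with an arbitrary perfect matching $M$ in place of a blowup \cite{BM,BKM}. Our proof applies without change. Take the edges of $G\setminus M$ as corners, replace $E$ by $M$, and take as sides the two strands of the smoothing at a matching edge. A face coloring then means a coloring of the circles in which these two strands always have different colors.

\subsection{The bigraded differential}
Give the monomial $x^{a_1}\ot\cdots\ot x^{a_k}\in\widehat V_\alpha$, with $0\leq a_r<n$, the quantum degree $m|\alpha|+\sum_r(m-a_r)$. A term of \eqref{eq:maps} preserves this degree if no reduction modulo $n$ takes place, and raises it by $n$ otherwise. The resulting splitting $\dhat=\partial+\widetilde\partial$ is the one in \cite{BM}. Separating $\dhat^2=0$ by degree gives, over $\BC$,
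$$\partial^2=0,\qquad\partial\widetilde\partial+\widetilde\partial\partial=0,\qquad\widetilde\partial^2=0.$$
These are the identities behind the bigraded homology and the spectral sequence in Theorems~B and~C of \cite{BM}.

\subsection{The Penrose polynomial}
If $\Gamma_\alpha$ has $k_\alpha$ circles, the Penrose polynomial $P(\Gamma,n)=\sum_\alpha(-1)^{|\alpha|}n^{k_\alpha}$ is the Euler characteristic of $\widehat C^*(\Gamma)$. Theorem~\ref{thm:main} therefore gives
$$P(\Gamma,n)=\sum_{\alpha\subseteq E}(-1)^{|\alpha|}\,\#\{\mbox{$n$-face colorings of $\overline\Gamma_\alpha$}\},$$
with no negative terms when $\Gamma$ is a plane graph. This is \cite[Theorem 7.2]{BM}; see also \cite{EMM}.

\subsection{The spectrum of the Laplacian}
Rescale the metric on each state so that the monomials are orthonormal. Then $u_i=n^{-1/2}\sum_k\lambda^{i(k-m)}x^k$ has unit length, and the adjoint of $\dhat$ on $\Lambda_\varphi$ becomes $\sum_{e\in\Mon(\varphi)}\overline{w}_{\varphi(e)}\,\iota_e$. By \eqref{eq:leibniz}, the Laplacian of this metric acts on $\Lambda_\varphi$ as the scalar $n\cdot|\Mon(\varphi)|$. Its eigenvalues thus count the edges at which a coloring is improper, and the face colorings span its kernel.

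\end{document}
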